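# A short proof of the continuity of planar enhancement percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Schweinhart and Sivakoff proved that the critical probability of bond percolation on $\mathbb Z^2$ with a symmetric family of connected enhancements is the limit of the critical probabilities of its truncations. We give a short proof that uses no Russo–Seymour–Welsh theorem, no FKG inequality and no torus. The main new ingredient is an elementary deterministic fact: every connected subgraph of $\mathbb Z^2$ of diameter $n$ crosses some rectangle of length at least $n^{1-\varepsilon}$ in the long direction. The only non-elementary input is one application of Talagrand's influence inequality.

## 1. Introduction

We draw subgraphs of the nearest-neighbour lattice $\mathbb Z^2$ in the plane with straight edges. Distances and diameters are Euclidean. Under $\mathbb P_p$, the graph $\omega$ is Bernoulli bond percolation with parameter $p$, and $\omega_e\in\{0,1\}$ is the state of the edge $e$.

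An *enhancement* is a pair $(T,S)$ of finite subgraphs of $\mathbb Z^2$. It is *active* if $T\subset\omega$. Let $\mathscr E$ be a family of enhancements that is closed under lattice translations and under rotation by $\pi/2$. For $n\le\infty$ put
$$\omega^n=\omega\cup\bigcup\{S:\ (T,S)\in\mathscr E\text{ is active},\ \operatorname{diam}S\le n\},$$
$$p_n=\inf\{p:\ \mathbb P_p(0\text{ lies in an infinite cluster of }\omega^n)>0\}.$$

**Theorem.** *Suppose there is $\kappa<\infty$ such that, for every $(T,S)\in\mathscr E$, the graph $S$ is connected and $\operatorname{diam}(T\cup S)\le\kappa\operatorname{diam}S$. Then $\lim_{n\to\infty}p_n=p_\infty$.*

The case $T\subset S$ is the main result of Duncan, Schweinhart and Sivakoff [5, Theorem 2]. General $\kappa$ is the extension stated just after it. Their truncation $P_k$ cuts off at $\ell^\infty$-diameter $2^{k+1}$. This makes no difference, since $\omega^{2^{k+1}}\subset P_k\subset\omega^\infty$.

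### The known proof

To my knowledge, the proof in [5] is the only previous one. It introduces an auxiliary threshold $q_c$ for the appearance of large enhancements, and shows that this threshold is sharp by applying the Friedgut–Kalai theorem [6] on tori. It then treats two cases.

- Below $q_c$, long crossings are built from one-arm events by positive association.
- Above $q_c$, they come from the general Russo–Seymour–Welsh (RSW) theorem of Köhler-Schindler and Tassion [7], whose proof is a substantial multiscale argument.

Both cases finish with a second sharp-threshold argument on the torus, following Bollobás and Riordan [1], and with the domination theorem of Liggett, Schonmann and Stacey [8].

### What is new

The theorem is due to [5]; the contribution here is the proof. It has no auxiliary threshold and no division into regimes, and it rests on two short lemmas.

- Lemma 1 replaces RSW theory by one extremal choice: take the path that maximises (distance between its endpoints)/(number of edges)$^\alpha$.
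- Lemma 2 replaces both torus arguments. It is a sharp-threshold statement for an arbitrary increasing event that depends on finitely many edges.

The rest is Borel–Cantelli, union bounds and a Peierls argument, all written out below. Unlike the RSW theorem of [7], the proof needs no reflection symmetry.

Several ideas have precedents. Bollobás and Riordan [2] proved their weak RSW theorem by showing that, without long crossings, paths would be too long to fit in a box. Lemma 1 is a deterministic relative of that idea. Averaging over nested events to avoid the torus appears in work of Duminil-Copin, Raoufi and Tassion [4]; see also [3, Section 4]. Muirhead, Rivera and Vanneuville [9] use sprinkling and union bounds in place of FKG. Step 1 below combines two observations from [5].

## 2. Every connected graph crosses a rectangle the long way

Rectangles may have any position and orientation. The *ends* of a rectangle are its two shorter sides. A curve *crosses* a rectangle if it lies in the rectangle and joins its ends.

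**Lemma 1.** *For every $\alpha\in(0,1/2)$ there is $\lambda<1$ with the following property. Let $n\ge1$ be an integer, and let $G$ be a finite connected subgraph of $\mathbb Z^2$ with $\operatorname{diam}G\ge n$. Then some path in $G$ crosses a rectangle of length $D$ and width $\lambda D$, where $n^{1-2\alpha}\le D\le\operatorname{diam}G$.*

*Proof.* Among the self-avoiding paths $x_0,\dots,x_\ell$ in $G$ with $\ell\geq1$, choose one that maximises $|x_\ell-x_0|/\ell^\alpha$. Put $D=|x_\ell-x_0|$.

To bound $D$, consider a shortest path in $G$ among those whose endpoints are at distance at least $n$. Its vertices other than the last are distinct and at mutual distances less than $n$, so it has at most $n^2$ edges. Hence $D\ge D/\ell^\alpha\ge n^{1-2\alpha}$.

Comparing the maximiser with its own subpaths gives
$$|x_j-x_i|\le D\Big(\frac{j-i}{\ell}\Big)^{\alpha}\qquad(0\le i\le j\le\ell).\tag{1}$$
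Choose orthonormal coordinates with $x_0=(0,0)$ and $x_\ell=(D,0)$. By (1), each $x_i$ is within distance $D$ of both endpoints, so its first coordinate lies in $[0,D]$.

Now put $\theta=4^{-1/\alpha}$ and compare the second coordinates of $x_i$ and $x_j$, where $i<j$.

- If $j-i\le(1-\theta)\ell$, then by (1) they differ by at most $(1-\theta)^\alpha D$.
- Otherwise $i<\theta\ell$ and $\ell-j<\theta\ell$. By (1), $|x_i-x_0|\le D/4$ and $|x_\ell-x_j|\le D/4$, so they differ by at most $D/2$.

Thus the path crosses a rectangle $[0,D]\times[y,y+\lambda D]$ with $\lambda=\max\{1/2,(1-\theta)^\alpha\}<1$. ∎

## 3. A sharp threshold for translates

Call an event *local* if it depends on finitely many edges. Fix $0<p<q<1$. We use the following classical result [10, Corollary 1.2].

**Talagrand's inequality.** *There is $c_0\in(0,1]$ such that, for every $t\in[p,q]$ and every increasing local event $B$ that is neither empty nor certain,*
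$$\frac{d}{dt}\log\frac{\mathbb P_t(B)}{1-\mathbb P_t(B)}\ \ge\ c_0\log\frac1{\max_e\mathbb P_t(e\text{ is pivotal for }B)}.\tag{2}$$

Let $\tau$ denote translation by $(1,0)$, acting on edges and on events.

**Lemma 2.** *There are $c\in(0,1)$ and $m_0$, depending only on $p$ and $q$, such that for every integer $m\ge m_0$ and every increasing local event $A$,*
$$\mathbb P_p(A)\ge m^{-c}\quad\Longrightarrow\quad\mathbb P_q(A\cup\tau A\cup\dots\cup\tau^mA)\ge1-m^{-c}.$$

*Proof.* Let $c=c_0(q-p)/16$ and $A_j=A\cup\tau A\cup\dots\cup\tau^jA$. The $m$ events $A_{j+1}\setminus A_j$ with $0\le j<m$ are disjoint. So for some such $j$, the average of $\mathbb P_t(A_{j+1}\setminus A_j)$ over $t\in[p,q]$ is at most $1/m$.

Put $B=A_j$. We may assume that $B$ is not certain. Since $A_{j+1}=B\cup\tau B$, Markov's inequality shows that the set
$$J=\{t\in[p,q]:\ \mathbb P_t(\tau B\setminus B)\le2/m\}$$
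has measure at least $(q-p)/2$.

Fix $t\in J$ and write
$$f(e)=\operatorname{Cov}_t(\mathbf 1_B,\omega_e)=t(1-t)\,\mathbb P_t(e\text{ is pivotal for }B).$$
By translation invariance, $f(e)=\operatorname{Cov}_t(\mathbf 1_{\tau B},\omega_{\tau e})$ and $\mathbb P_t(\tau B)=\mathbb P_t(B)$. Therefore
$$f(e)-f(\tau e)=\mathbb E_t\big[(\mathbf 1_{\tau B}-\mathbf 1_B)\,\omega_{\tau e}\big]\le 2/m,$$
and so $f(e)\le f(\tau^ie)+2i/m$ for all $i\ge0$. Average this over $0\le i<r$, where $r=\lceil m^{2/3}\rceil$. Cauchy–Schwarz and the independence of the edges give
$$f(e)\le\operatorname{Cov}_t\Big(\mathbf 1_B,\ \frac1r\sum_{i=0}^{r-1}\omega_{\tau^ie}\Big)+\frac{r-1}m\le\frac1{\sqrt r}+\frac{r-1}m\le2m^{-1/3}.$$
Since $t(1-t)\ge p(1-q)$, every edge is pivotal with probability at most $m^{-1/4}$ once $m\ge m_0(p,q)$.

By (2), the logarithm of the odds $\mathbb P_t(B)/(1-\mathbb P_t(B))$ is nondecreasing on $[p,q]$, and its derivative is at least $\frac{c_0}4\log m$ on $J$. So the odds grow by a factor of at least $m^{2c}$ between $p$ and $q$. They are at least $m^{-c}$ at $p$, hence at least $m^c$ at $q$. Thus $\mathbb P_q(A_m)\ge\mathbb P_q(B)\ge1-m^{-c}$. ∎

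## 4. Proof of the theorem

The sequence $p_n$ is nonincreasing and bounded below by $p_\infty$. So it suffices to fix $p_\infty<p<q<1$ and find $n$ with $p_{2n}\le q$.

Take $c$ from Lemma 2, put $\alpha=c/60$, and take $\lambda$ from Lemma 1. Constants in $O(\cdot)$ do not depend on $n$. Write $\Delta_r$ for the closed disc of radius $r$ about the origin.

### Step 1. Large connected sets are not too rare

Let $E_n$ be the event that $\omega^{2n}$ has a connected subgraph that lies in $\Delta_{3n}$ and has diameter at least $n$.

Suppose that the origin lies in an infinite cluster of $\omega^\infty$, and let $n$ be a power of $2$. Follow an infinite self-avoiding path of $\omega^\infty$ from the origin until it first reaches a vertex at distance at least $n$. This initial segment lies in $\Delta_{2n}$.

If the segment is contained in $\omega^{2n}$, then $E_n$ occurs. Otherwise it meets the graph $S$ of an active enhancement with $N<\operatorname{diam}S\le2N$, for some power of two $N\ge2n$. This $S$ is connected, is contained in $\omega^{2N}$, and lies in $\Delta_{2n+2N}\subset\Delta_{3N}$. So $E_N$ occurs.

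Thus, with positive $\mathbb P_p$-probability, infinitely many of the events $E_{2^k}$ occur. By Borel–Cantelli, $\sum_k\mathbb P_p(E_{2^k})=\infty$. Hence there are arbitrarily large $n$ with
$$\mathbb P_p(E_n)\ge n^{-\alpha}.\tag{3}$$

From now on $n$ is a sufficiently large integer satisfying (3), and $m=\lfloor n^{1-3\alpha}\rfloor$. Note that $m\ge\sqrt n$, so $m^{-c}\le n^{-30\alpha}$.

### Step 2. Fix one rectangle

For a rectangle $R$, let $X_r(R)$ be the event that some path of $\omega^{2n}$ stays within distance $r$ of $R$, starts within distance $r$ of one end, and finishes within distance $r$ of the other. This event is increasing in $\omega$. It is also local, because
$$\text{whether }e\in\omega^{2n}\text{ is determined by the edges of }\omega\text{ within distance }2\kappa n\text{ of }e.\tag{4}$$

Label the corners of each rectangle $1,2,3,4$, so that its ends are $12$ and $34$. Call two rectangles *$s$-close* if corresponding corners are within distance $s$. Taking convex combinations of the corners shows that
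$$X_r(R')\subset X_{r+s}(R)\quad\text{whenever }R\text{ and }R'\text{ are }s\text{-close}.\tag{5}$$

Let $\mathcal R$ be the set of rectangles in $\Delta_{12n}$ whose length exceeds their width by at least $18m$. On $E_n$, Lemma 1 shows that $X_0(R')$ occurs for some $R'\in\mathcal R$. Indeed, the rectangle it provides meets $\Delta_{3n}$, has diameter at most $6\sqrt2\,n<9n$, and satisfies
$$(1-\lambda)D\ge(1-\lambda)n^{1-2\alpha}\ge18m.$$

Sort the members of $\mathcal R$ according to which cells of a square grid of mesh $m$ contain their four labelled corners. There are $O((n/m)^8)=O(n^{24\alpha})$ classes, and any two members of a class are $2m$-close. Choose a representative of each class. By (3), (5) and a union bound, some representative $R$ satisfies
$$\mathbb P_p(X_{2m}(R))\ge n^{-26\alpha}\ge m^{-c}.$$

### Step 3. Raise $p$ to $q$

By (5), $\tau^iX_{2m}(R)\subset X_{3m}(R)$ for $0\le i\le m$. So Lemma 2 gives
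$$\mathbb P_q(X_{3m}(R))\ge1-n^{-30\alpha}.$$
Every real translate of $R$ is $1$-close to an integer translate. By (5) and the symmetries of $\mathscr E$, it follows that $\mathbb P_q(X_{4m}(R'))\ge1-n^{-30\alpha}$ whenever $R'$ is a real translate of $R$ or of its rotation by $\pi/2$.

From now on, use orthonormal coordinates with axes parallel to the sides of $R$. Let $R$ have length $2a$ and width $2b$, and put
$$h=b+4m,\qquad H=[-h-m,h+m]\times[-h,h],\qquad V=[-h,h]\times[-h-m,h+m].$$
Since $a\ge b+9m$, we have $a-4m\ge h+m$. So a path witnessing $X_{4m}(z+[-a,a]\times[-b,b])$ contains a curve that crosses $z+H$. The rotated statement holds for $z+V$.

Call $z\in\mathbb R^2$ *good* if both $z+H$ and $z+V$ are crossed by curves in $\omega^{2n}$. We have shown that
$$\mathbb P_q(z\text{ is not good})\le2n^{-30\alpha}\qquad\text{for every }z.\tag{6}$$

### Step 4. Glue the crossings

Consider the grid of *sites* $m\mathbb Z^2$ in the new coordinates. At each good site $z$, fix one crossing of $z+H$ and one of $z+V$.

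Let $z$ and $z'$ be good, with $z'=z$ or $z'=z+(m,0)$. The crossing of $z+H$ traverses the square $z'+[-h,h]^2$ from left to right, and the crossing of $z'+V$ traverses it from top to bottom. So these two crossings meet. The case $z'=z+(0,m)$ is the same with $H$ and $V$ exchanged. Since lattice edges meet only at vertices, an infinite nearest-neighbour path of good sites yields an infinite cluster of $\omega^{2n}$.

Partition the sites into $K\times K$ blocks, where $K=\lceil n/m\rceil=O(n^{3\alpha})$. Call a block *good* if all its sites are good, and *bad* otherwise. By (6), a block is bad with probability at most
$$\beta=2K^2n^{-30\alpha}=O(n^{-24\alpha}).$$

By (4) and the bound $h+m\le a\le12n$, the state of a block is determined by the edges within distance $O(n)$ of it. The blocks have spacing $Km\ge n$. So there is a constant $M$, independent of $n$, such that any $\ell$ distinct blocks include at least $\ell/M$ that are determined by pairwise disjoint sets of edges. In particular, $\ell$ given blocks are all bad with probability at most $\beta^{\ell/M}$.

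Suppose the block containing the origin is not on an infinite nearest-neighbour path of good blocks. Then it is either bad or surrounded by a circuit of bad blocks, with diagonal steps allowed. There are at most $\ell\,8^\ell$ surrounding circuits of length $\ell$. So this event has probability at most
$$\beta+\sum_{\ell\ge4}\ell\,8^\ell\beta^{\ell/M},$$
which is less than $1$ for large $n$.

Hence $\omega^{2n}$ has an infinite cluster with positive $\mathbb P_q$-probability. By translation invariance, the origin lies in one with positive probability. Therefore $p_{2n}\le q$. ∎
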